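# No-Go Theorems for Non-Synchronized Hair on Static and Rotating Black Holes in Scalar- or Vector-Tensor-Gauss-Bonnet Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove no-go theorems for complex scalar and vector fields coupled to the Gauss-Bonnet invariant on stationary axisymmetric black holes. A field with frequency $\omega$ and azimuthal number $m$ vanishes in the whole exterior unless $\omega=m\Omega_H$. On a static black hole the same holds for every $\omega\neq0$, with no spatial symmetry. Extremal horizons with an $AdS_2$ throat are included, and we assume no analyticity, circularity or asymptotic behaviour. In the scalar case the couplings are arbitrary smooth functions. In the vector case the effective mass must satisfy a horizon condition and have no zero of infinite order, but it may change sign outside the horizon. Exact solutions show that the vector theorem fails without conditions on the effective mass.

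## 1 Introduction

Bekenstein's no-hair theorems [2] assume that matter shares the symmetries of the metric. A complex field proportional to $e^{-i\omega t+im\phi}$ escapes this assumption, because its stress tensor is still stationary. In spherical symmetry such hair was excluded by Peña and Sudarsky [3] for scalars, and by Herdeiro, Radu and Rúnarsson [4] for Proca fields. Extensions are given in [5, 6].

Lin et al. [7] included a coupling to the Gauss-Bonnet (GB) invariant. Matsumoto [1] then treated degenerate horizons and vector fields. He expands a separated field with real radial functions about a static spherical horizon, and imposes $\nabla_aX^a=0$ on the vector field. He finds that the field vanishes on a non-degenerate horizon, and that all its Taylor coefficients vanish on a degenerate one. The first result does not reach the exterior, and the second does so only for analytic fields. The rotating case is left open.

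Rotating black holes can carry hair when the synchronization condition $\omega=m\Omega_H$ holds [4, 8]. Vector hair with $\omega=m=0$ has been found numerically in GB theory [9]. Synchronization is usually derived from the absence of flux through the horizon [10, 11]. For a scalar this gives $(\omega-m\Omega_H)^2|\Phi|^2=0$ on the horizon, which leaves open the possibility of hair that vanishes there. For linear fields on Kerr, separation of variables closes this gap [12], but it is not available for a general hairy metric. The recent no-hair theorems of Alexakis [13] concern minimally coupled matter that inherits the symmetries.

The purpose of this paper is to prove that synchronization is necessary in the nonlinear theories, for both non-extremal and extremal black holes. The proof has three steps.

1. The metric equation makes the field, or its tangential part, vanish on the horizon.
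2. The matter equation then makes it vanish to infinite order.
3. Carleman estimates carry this information into the exterior.

For vectors the true constraint is $\nabla_a(\mu X^a)=0$, where the effective mass squared $\mu$ contains the GB invariant. The equation degenerates where $\mu=0$, and we also prove continuation through such points.

Several tools are borrowed. The second step follows the order-by-order method of [1, 7], which Tod used for non-inheriting Maxwell fields [14]. Lemma 2 is a form of Mazzeo's theorem [15], which Chruściel and Mars applied to bifurcate horizons [16]; see also [17]. Lemma 3 is a Rellich-type statement in the manner of [18]. We prove both in the form we need.

Section 2 treats the scalar field and develops the method. Section 3 treats the vector field and then returns to the setting of [1]. Section 4 adds a coupling to the Ricci scalar and gives the exact solutions. Section 5 summarizes the results.

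## 2 No-go theorem for black holes with complex scalar hair

Consider the action
$$
\mathcal S=\int d^4x\sqrt{-g}\,\big[R-2\Lambda+f(\eta)\mathcal G-\nabla_a\Phi\nabla^a\bar\Phi-V(\eta)\big]+\mathcal S_{\rm other},\qquad \eta=|\Phi|^2 .
$$
Here $\mathcal G$ is the GB invariant, and $f,V$ are smooth real functions with $V(0)=0$. The optional term $\mathcal S_{\rm other}$ describes matter that does not couple directly to $\Phi$, such as a Maxwell field. Its stress tensor is $T_{ab}$. The field equations are
$$
\Box\Phi=(V'-f'\mathcal G)\Phi, \tag{2.1}
$$
$$
G_{ab}+\Lambda g_{ab}+4P_{acbd}\nabla^c\nabla^df=\mathrm{Re}(\nabla_a\Phi\nabla_b\bar\Phi)-\tfrac12g_{ab}(\nabla_c\Phi\nabla^c\bar\Phi+V)+T_{ab}, \tag{2.2}
$$
where $P$ is minus the double dual of the Riemann tensor.

We make the following assumptions throughout.

**(A1)** The exterior $\mathcal D$ is a connected open region with commuting Killing fields $\xi$ and $Z$. At each of its points some linear combination of $\xi$ and $Z$ is timelike. We allow $Z=0$, which covers static black holes of any shape. Ergoregions are also allowed.

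**(A2)** The boundary of $\mathcal D$ contains a Killing horizon $\mathcal H$ of $k=\xi+\Omega_HZ$, and all fields are smooth up to $\mathcal H$. We use Gaussian null coordinates based on a cross-section $\Sigma$:
$$
g=-N\,dv^2+2\,dv\,dx+2x\beta_A\,dv\,dy^A+\gamma_{AB}\,dy^Ady^B,\qquad N=2\kappa x+O(x^2).
$$
Here $k=\partial_v$, after reversing $k$ if necessary, and $\mathcal D$ lies on the side $x>0$.

**(A3)** The horizon is either *non-degenerate*, meaning $\kappa>0$, or *degenerate* in the following sense. The section $\Sigma$ is closed, $\kappa=0$ and $Z=Z^A(y)\partial_A$. After rescaling $x$ by a positive $Z$-invariant function $\Gamma(y)$, the near-horizon metric is
$$
\Gamma\,(-Kx^2dv^2+2\,dv\,dx)+\gamma_{AB}(dy^A+cZ^Ax\,dv)(dy^B+cZ^Bx\,dv), \tag{2.3}
$$
with constants $K>0$ and $c$. This is the standard $AdS_2$ throat [19]. It includes extremal Kerr-Newman and the degenerate metrics of [1].

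**(A4)** $T_{ab}k^ak^b\ge0$ on $\mathcal H$.

A field $\Psi$ is a *mode* if $\mathcal L_\xi\Psi=-i\omega\Psi$ and $\mathcal L_Z\Psi=im\Psi$ with $\omega,m$ real. We take $m=0$ if $Z=0$. Then $\mathcal L_k\Psi=-i\varpi\Psi$, where
$$
\varpi=\omega-m\Omega_H .
$$
A function is *flat* on a set if it vanishes there with all its derivatives.

**Theorem 1.** *Assume (A1)–(A4). A mode $\Phi$ that solves (2.1) and (2.2) with $\omega\ne m\Omega_H$ vanishes identically in $\mathcal D$.*

### 2.1 Results on the horizon

**Lemma 1.** *Let $f$ be a smooth function with $k(f)=0$. On $\mathcal H$,*
$$
R_{ab}k^ak^b=0,\qquad k^ak^b\nabla_a\nabla_bf=0,\qquad k^ak^bP_{acbd}\nabla^c\nabla^df=0 .
$$

*Proof.* For $Y_1,Y_2$ tangent to $\mathcal H$, the form $g(\nabla_{Y_1}k,Y_2)$ is antisymmetric because $k$ is Killing. It is also symmetric because $k$ is normal. Hence $\nabla_Yk$ is proportional to $k$ for every tangent $Y$. This gives the second identity. It also gives
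$$
R(Y_1,Y_2,k,Y_3)=0\quad\text{for tangent }Y_1,Y_2,Y_3, \tag{2.4}
$$
and the first identity follows by tracing.

Complete $k$ to a null frame $(k,n,E_1,E_2)$. Up to sign, duality exchanges $k\wedge E_1$ with $k\wedge E_2$, and $k\wedge n$ with $E_1\wedge E_2$. So (2.4) gives $P(k,E_A,k,E_B)=P(k,n,k,E_A)=0$. The remaining component $P(k,n,k,n)$ multiplies $k^ck^d\nabla_c\nabla_df=0$. ∎

Contracting (2.2) with $k^ak^b$ now gives $\varpi^2|\Phi|^2+T_{ab}k^ak^b=0$ on $\mathcal H$. Thus $\Phi=0$ there.

In the Gaussian null coordinates $\sqrt{-g}=\sqrt\gamma$, and
$$
g^{vv}=g^{vA}=0,\quad g^{vx}=1,\quad g^{xx}=2\kappa x+O(x^2),\quad g^{xA}=-x\beta^A,\quad g^{AB}=\gamma^{AB}. \tag{2.5}
$$
Suppose $\Phi=x^n\Phi_n$ with $n\ge1$ and $\Phi_n$ smooth. The coefficient of $x^{n-1}$ in (2.1) is
$$
2n(\kappa n-i\varpi)\,\Phi_n|_{x=0}=0 .
$$
By induction $\Phi$ is flat on $\mathcal H$.

### 2.2 Continuation from the horizon

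We use a standard identity. On a Riemannian manifold, let $\varphi$ and $W$ be real functions and let $\tau>0$. Write $e^{\tau\varphi}(\Delta+W)e^{-\tau\varphi}=\mathsf S+\mathsf A$, where
$$
\mathsf S=\Delta+\tau^2|\nabla\varphi|^2+W,\qquad \mathsf A=-2\tau\nabla\varphi\cdot\nabla-\tau\Delta\varphi .
$$
For compactly supported $w$, integration by parts gives
$$
\begin{aligned}
\|(\mathsf S+\mathsf A)w\|^2={}&\|\mathsf Sw\|^2+\|\mathsf Aw\|^2+4\tau\int\nabla^2\varphi(\nabla w,\nabla\bar w)\\
&+\int\big[4\tau^3\nabla^2\varphi(\nabla\varphi,\nabla\varphi)+2\tau\nabla\varphi\cdot\nabla W-\tau\Delta^2\varphi\big]|w|^2 .
\end{aligned}\tag{2.6}
$$
Below, $u$ and $w$ may have several complex components.

#### 2.2.1 Non-degenerate horizon case

**Lemma 2.** *Let $a^{ij}$ be smooth and positive definite near the origin of the half-space $\{(\rho,y):\rho\ge0\}$. Let $u$ be smooth there, flat on $\rho=0$, and satisfy*
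$$
|a^{ij}\partial_i\partial_ju|\le C(\rho^{-1}|\partial u|+\rho^{-2}|u|). \tag{2.7}
$$
*Then $u=0$ near the origin.*

*Proof.* The form of (2.7) is preserved by dilations and by linear maps that preserve the half-space. We may therefore assume that $a_{ij}$ is as close as we wish to $\delta_{ij}$, in $C^3$ on the closed unit half-ball. In the metric $\hat g=\rho^{-2}a_{ij}$, the inequality reads $|\Delta u|\le C(|\nabla u|+|u|)$.

Set $\Theta=(1-\rho^2-|y|^2)/(2\rho)$ and $\varphi=\log\Theta$. For the exact hyperbolic metric, $\nabla^2\Theta=\Theta\hat g$ and $|\nabla\Theta|^2=1+\Theta^2$. Hence, with $\delta=1/20$ and $\Theta_0$ large, we can arrange that on $\{\Theta>\Theta_0\}$
$$
\big||\nabla\varphi|^2-1\big|\le\delta,\qquad |\nabla^2\varphi-\hat g+d\varphi\otimes d\varphi|\le\delta,\qquad |\Delta\varphi|+|\Delta^2\varphi|\le C .
$$
In particular $\nabla^2\varphi(\nabla\varphi,\nabla\varphi)\ge-3\delta$. For $w$ supported in this region and $W=0$, (2.6) gives
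$$
\|(\mathsf S+\mathsf A)w\|^2\ge\|\mathsf Sw\|^2+\|\mathsf Aw\|^2+3\tau\|\nabla w\|^2-4\tau\|\nabla\varphi\cdot\nabla w\|^2-(12\delta\tau^3+C\tau)\|w\|^2 .
$$
The definition of $\mathsf A$, and the pairing of $\mathsf Sw$ with $w$, give
$$
4\tau\|\nabla\varphi\cdot\nabla w\|^2\le\tfrac2\tau\|\mathsf Aw\|^2+C\tau\|w\|^2,
$$
$$
2\tau\|\nabla w\|^2\ge2(1-\delta)\tau^3\|w\|^2-\|\mathsf Sw\|^2-\tau^2\|w\|^2 .
$$
Since $2-14\delta>1$, for large $\tau$ we obtain $\tau\|\nabla w\|^2+\tau^3\|w\|^2\le\|(\mathsf S+\mathsf A)w\|^2$. With $w=\Theta^\tau u_1$ this becomes
$$
\tau\|\Theta^\tau\nabla u_1\|^2+\tau^3\|\Theta^\tau u_1\|^2\le C\|\Theta^\tau\Delta u_1\|^2 .
$$

Take $u_1=\chi(\Theta)u$, where $\chi=0$ for $\Theta\le2\Theta_0$ and $\chi=1$ for $\Theta\ge3\Theta_0$. This is admissible: $\Theta\le1/(2\rho)$ and $u$ is flat, so a further cutoff near $\rho=0$ can be removed. For large $\tau$ the left side absorbs the lower-order terms. The terms containing derivatives of $\chi$ are supported in $\Theta\le3\Theta_0$, so
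$$
\|\Theta^\tau u_1\|\le C(3\Theta_0)^\tau .
$$
Letting $\tau\to\infty$ gives $u=0$ on $\{\Theta>3\Theta_0\}$, which contains all points with $\rho>0$ near the origin. ∎

To apply the lemma, put $x=\rho^2$ and use the frame
$$
e_0=\rho^{-1}\partial_v,\qquad e_1=\partial_\rho,\qquad e_A=\partial_A .
$$
The metric components in this frame are smooth and non-degenerate up to $\rho=0$. The only nonzero commutator is $[e_1,e_0]=-\rho^{-1}e_0$. The connection coefficients are therefore $\rho^{-1}$ times smooth functions. So $u=\Phi$ satisfies
$$
|g^{ab}e_ae_bu|\le C(\rho^{-1}|eu|+\rho^{-2}|u|),\qquad \partial_vu=-i\varpi u, \tag{2.8}
$$
where $|eu|=\sum_a|e_au|$.

Substitute $e_0u=-i\varpi\rho^{-1}u$. This leaves (2.7) in the variables $(\rho,y)$, with
$$
a^{\rho\rho}=\kappa/2+O(\rho^2),\qquad a^{\rho A}=O(\rho),\qquad a^{AB}=\gamma^{AB}.
$$
Hence *a solution of (2.8) that is flat on an open part of $\mathcal H$ vanishes on an open subset of $\mathcal D$.*

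#### 2.2.2 Degenerate horizon case

**Lemma 3.** *Let $(\Sigma,\hat\gamma)$ be a closed Riemannian manifold. Give $(s_0,\infty)\times\Sigma$ a metric $ds^2+\hat\gamma+e^{-s}q$, where $q$ and all its derivatives are bounded. Suppose that $u$ and its derivatives decay faster than every exponential, and that*
$$
|\Delta u+\lambda^2e^{2s}u|\le C(|\nabla u|+e^s|u|) \tag{2.9}
$$
*with $\lambda\ne0$ real. Then $u=0$ for large $s$.*

*Proof.* Take $W=\lambda^2e^{2s}$ and $\varphi=s+e^{-s/2}$. Then $\nabla^2\varphi=\frac14e^{-s/2}ds^2+O(e^{-s})$. Let $w$ be supported in $s>s_1$, with $s_1$ and $\tau$ large. Then (2.6) gives
$$
\|(\mathsf S+\mathsf A)w\|^2\ge\|\mathsf Sw\|^2+c_0\int Q|w|^2-C\tau\int e^{-s}|\nabla w|^2, \tag{2.10}
$$
where $Q=\tau^3e^{-s/2}+\tau e^{2s}$. The constants $c_0>0$ and $C$ do not depend on $s_1$ or $\tau$.

Let $p=1+\tau e^{-s}$, so that $|\Delta p|\le Cp$ and $p\le2\tau^2$. Pairing $\mathsf Sw$ with $pw$ gives, for any $\epsilon>0$,
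$$
\int p|\nabla w|^2\le\epsilon\|\mathsf Sw\|^2+C_\epsilon\int p\,(\tau^2+e^{2s})|w|^2 .
$$
Since $Q\ge2\tau^2e^{3s/4}$, we have
$$
p\,(\tau^2+e^{2s})\le(e^{-3s/4}+\tau^{-1}+2e^{-s/2})\,Q .
$$
Once $s_1$ and $\tau$ are large in terms of $\epsilon$, it follows that
$$
I:=\int p\big(|\nabla w|^2+(\tau^2+e^{2s})|w|^2\big)\le\epsilon\Big(\|\mathsf Sw\|^2+\int Q|w|^2\Big).
$$
For small $\epsilon$ this absorbs the last term of (2.10). We obtain $I\le C\epsilon\|(\mathsf S+\mathsf A)w\|^2$, with $C$ independent of $\epsilon$. With $w=e^{\tau\varphi}u_1$,
$$
\|e^{\tau\varphi}\nabla u_1\|^2+\|e^{\tau\varphi}e^su_1\|^2\le C\epsilon\,\|e^{\tau\varphi}(\Delta+W)u_1\|^2 .
$$

Fix $\epsilon$ small enough to absorb the right side of (2.9), and then fix $s_1$. Take $u_1=\chi(s)u$, where $\chi$ rises from $0$ to $1$ inside $(s_1,s_1+1)$. The rapid decay of $u$ makes this admissible. Then $\|e^{\tau\varphi}u_1\|\le Ce^{\tau\varphi(s_1+1)}$. Since $\varphi$ is increasing, letting $\tau\to\infty$ gives $u=0$ for $s>s_1+1$. ∎

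In the coordinates of (2.3), use the frame
$$
e_0=x^{-1}\partial_v,\qquad e_1=x\partial_x,\qquad e_A=\partial_A .
$$
The metric components are smooth and non-degenerate up to $x=0$, where they equal those of (2.3). Since $[e_1,e_0]=-e_0$, the connection coefficients are smooth too. So $u=\Phi$ satisfies
$$
|g^{ab}e_ae_bu|\le C(|eu|+|u|),\qquad \partial_vu=-i\varpi u,\qquad Zu=\mathsf M(y)u, \tag{2.11}
$$
with a smooth matrix $\mathsf M$, here equal to $im$.

Inverting (2.3) gives, up to first-order terms with bounded coefficients,
$$
\frac\Gamma K\,g^{ab}e_ae_b=\Big(e_1+\frac{e_0}K\Big)^2-\frac{e_0^2}{K^2}+\frac\Gamma K\gamma^{AB}\partial_A\partial_B-\frac{2c}KZe_1+x\,q^{ab}e_ae_b ,
$$
where $q^{ab}$ is smooth. The rotation term is of lower order, because $Ze_1u=\mathsf Me_1u$. Now set
$$
s=-\log x,\qquad u=\exp\!\Big[-i\varpi\Big(v+\frac1{Kx}\Big)\Big]\tilde u(s,y).
$$
On $\tilde u$, the operator $e_1+e_0/K$ acts as $-\partial_s$, and $e_0$ acts as $-i\varpi e^s$. The term $xq^{ab}e_ae_b$ contributes an $O(e^{-s})$ change of the principal part, plus terms bounded by $C(|\nabla\tilde u|+e^s|\tilde u|)$.

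Thus $\tilde u$ satisfies (2.9) with $\hat\gamma=(K/\Gamma)\gamma|_{x=0}$ and $\lambda=\varpi/K$. Flatness at $x=0$ gives the required decay. Hence, *if $\varpi\neq0$, a solution of (2.11) that is flat on $\mathcal H$ vanishes near $\mathcal H$.*

### 2.3 Results in the exterior

We use Aronszajn's theorem [20]. Let $a^{ij}$ be smooth and positive definite on a connected open set, and let a smooth vector-valued $u$ satisfy $|a^{ij}\partial_i\partial_ju|\le C(|\partial u|+|u|)$ there. If $u$ vanishes on a nonempty open subset, it vanishes identically.

Near any point of $\mathcal D$, (A1) provides a timelike constant combination $\tilde k$ of $\xi$ and $Z$. In coordinates with $\tilde k=\partial_0$, the operator $\partial_0$ multiplies the components of a mode by a constant. Up to a term of order zero, we may therefore replace $g^{ab}\partial_a\partial_b$ by $a^{ab}\partial_a\partial_b$, where
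$$
a^{ab}=g^{ab}+\frac{2\tilde k^a\tilde k^b}{|g(\tilde k,\tilde k)|} \tag{2.12}
$$
is positive definite. So Aronszajn's theorem applies locally to (2.1). By Sections 2.1 and 2.2, $\Phi$ vanishes on an open subset of the connected set $\mathcal D$. This proves Theorem 1. ∎

## 3 No-go theorem for black holes with complex vector hair

### 3.1 Theoretical preparations

Let $X$ be a complex one-form, with $F=dX$ and $\zeta=X_a\bar X^a$. The action is
$$
\mathcal S=\int d^4x\sqrt{-g}\,\big[R-2\Lambda+h(\zeta)\mathcal G-\tfrac12F_{ab}\bar F^{ab}-U(\zeta)\big]+\mathcal S_{\rm other},
$$
where $h,U$ are smooth real functions and $U(0)=0$. Define
$$
\mu=U'(\zeta)-h'(\zeta)\mathcal G,\qquad \mu_0=U'(0)-h'(0)\mathcal G .
$$
The field equations are
$$
\nabla_aF^{ab}=\mu X^b, \tag{3.1}
$$
$$
G_{ab}+\Lambda g_{ab}+4P_{acbd}\nabla^c\nabla^dh=\mathrm{Re}\big(F_{ac}\bar F_b{}^c+\mu X_a\bar X_b\big)-\tfrac12g_{ab}\big(\tfrac12F_{cd}\bar F^{cd}+U\big)+T_{ab}. \tag{3.2}
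$$
The GB part of $\mu X_a\bar X_b$ arises because $\zeta$ depends on the metric. The divergence of (3.1) is
$$
\nabla_a(\mu X^a)=0. \tag{3.3}
$$
Where $\mu\ne0$, equations (3.1) and (3.3) give
$$
\Box X_b+\nabla_b\big(X^a\nabla_a\log|\mu|\big)-R_b{}^aX_a-\mu X_b=0. \tag{3.4}
$$

We need two conditions on the effective mass.

**(V1)** There is a nonempty open set $O\subset\Sigma$ on which $\mu|X(k)|^2\ge0$. Near $O$ we have $\mu=x^j\nu$, with an integer $j\ge0$ and $\nu$ smooth and nowhere zero. For a degenerate horizon, $O=\Sigma$.

**(V2)** The function $\mu_0$ is not flat at any point of $\mathcal D$.

**Theorem 2.** *Assume (A1)–(A4), (V1) and (V2). A mode $X$ that solves (3.1) and (3.2) with $\omega\ne m\Omega_H$ vanishes identically in $\mathcal D$.*

On a non-degenerate horizon, (V1) holds as soon as $\mu>0$ at one point. It also holds, for either sign, if $\mu$ is nonzero somewhere on $\mathcal H$ and $X$ extends continuously to a bifurcation surface. In that case $X(k)=0$, because $|X(k)|$ is constant along the generators. Condition (V2) involves only the metric and two coupling constants, and it allows $\mu_0$ to change sign.

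For the ordinary Einstein-Proca system, $\mu$ is a positive constant and both conditions hold automatically.

### 3.2 Results on the horizon

By Lemma 1, contracting (3.2) with $k^ak^b$ gives
$$
\gamma^{AB}F_{vA}\bar F_{vB}+\mu|X_v|^2+T_{ab}k^ak^b=0\quad\text{on }\mathcal H. \tag{3.5}
$$

**Lemma 4.** *Let $\varpi\ne0$, and let $O$ be any open set with the sign and factorization properties in (V1). Then $X$ is flat on $O$, whether or not $\kappa$ vanishes.*

*Proof.* By (3.5), $F_{vA}=0$ and $\mu|X_v|^2=0$ on $O$. If $j=0$, this gives $X_v=0$. If $j\ge1$, the coefficient of $x^{j-1}$ in (3.3) is $j\nu X_v$, so again $X_v=0$. Then $F_{vA}=-i\varpi X_A-\partial_AX_v$ gives $X_A=0$.

This is the case $n=0$ of the induction hypothesis
$$
X_v=x^{n+1}\alpha,\qquad X_x=x^n\sigma,\qquad X_A=x^{n+1}\pi_A, \tag{3.6}
$$
with smooth $\alpha,\sigma,\pi_A$. Put $z=n+1$, and let $O(x^n)$ denote $x^n$ times a smooth function. From (2.5),
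$$
X^v=x^n\sigma,\qquad X^x=x^{n+1}(\alpha+2\kappa\sigma)+O(x^{n+2}),\qquad X^A=O(x^{n+1}),
$$
$$
F^{vx}=x^n(i\varpi\sigma+z\alpha)+O(x^{n+1}),\qquad F^{xA}=O(x^{n+1}).
$$
Take the $x$-component of (3.1) at order $x^n$, and (3.3) at order $x^{n+j}$. On $O$ they give
$$
i\varpi\sigma+z\alpha=0,\qquad -i\varpi\sigma+(z+j)(\alpha+2\kappa\sigma)=0 .
$$
Eliminating $\alpha$,
$$
\big[2\kappa z(z+j)-i\varpi(2z+j)\big]\sigma=0. \tag{3.7}
$$
The bracket has nonzero imaginary part, so $\sigma=\alpha=0$ on $O$.

We now have $X_v=O(x^{n+2})$ and $X_x=O(x^{n+1})$. Therefore $F^{AB}=O(x^{n+1})$, and
$$
F^{vA}=zx^n\pi^A+O(x^{n+1}),\qquad F^{xA}=(2\kappa z-i\varpi)x^{n+1}\pi^A+O(x^{n+2}).
$$
The $A$-component of (3.1) at order $x^n$ is
$$
2z(\kappa z-i\varpi)\,\pi^A=0. \tag{3.8}
$$
Thus $\pi_A=0$ on $O$, and (3.6) holds with $n+1$ in place of $n$. ∎

### 3.3 Results in the exterior

**Non-degenerate horizon case.** Let $u$ be the list of components $X(e_a)$ in the frame of Section 2.2.1. By (V1), the first and second frame derivatives of $\log|\mu|$ are $O(\rho^{-1})$ and $O(\rho^{-2})$. The Ricci components are $O(\rho^{-2})$. So (3.4) implies (2.8). By Lemma 4, $u$ is flat on $O$. Hence $X$ vanishes on an open subset of $\mathcal D$.

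**Degenerate horizon case.** Choose finitely many vector fields $Y_i$ spanning $T\Sigma$. In the frame of Section 2.2.2, put $u=(X(e_0),X(e_1),X(Y_i))$. The Ricci components and the frame derivatives of $\log|\mu|$ are bounded, so (3.4) gives the inequality in (2.11). The field $Z$ commutes with $e_0$ and $e_1$, and $[Z,Y_i]$ is a smooth combination of the $Y_i$. Hence $\mathcal L_ZX=imX$ gives $Zu=\mathsf Mu$. By Lemma 4 and Section 2.2.2, $X$ vanishes near $\mathcal H$.

It remains to pass through the zeros of $\mu$.

**Lemma 5.** *Assume (A1), and let $X$ be a mode solving (3.1). Let $\mathcal O$ be the interior of $\{X=0\}$ in $\mathcal D$. Then $\mu$ is flat at every point of $\partial\mathcal O\cap\mathcal D$.*

*Proof.* Suppose that $\mu$ has finite vanishing order at some point of $\partial\mathcal O\cap\mathcal D$. Choose such a point $p$ at which the order $l$ is least.

If $l=0$, then (3.4), (2.12) and Aronszajn's theorem give $X=0$ near $p$. This contradicts $p\in\partial\mathcal O$.

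Let $l\ge1$. By minimality, all derivatives of $\mu$ of order less than $l$ vanish on $\partial\mathcal O$. One derivative of order $l-1$, which we call $\rho$, has $d\rho(p)\ne0$. Use $\rho$ as a coordinate on a small ball $B$ about $p$. Then $\partial\mathcal O\cap B\subset\{\rho=0\}$. So each open half of $B$ either lies in $\mathcal O$ or is disjoint from it.

At least one half lies in $\mathcal O$, since $p\in\partial\mathcal O$. If both did, $X$ would vanish on $B$ by continuity. We may thus assume that $\mathcal O\cap B=\{\rho<0\}$, and then $\partial\mathcal O\cap B=\{\rho=0\}$.

It follows that $X$ is flat on $\rho=0$, and that $\mu=\rho^l\tilde\nu$ with $\tilde\nu$ smooth and $\tilde\nu(p)\ne0$. Near $p$ on the side $\rho>0$,
$$
\partial\log|\mu|=O(\rho^{-1}),\qquad \partial^2\log|\mu|=O(\rho^{-2}).
$$
By (2.12), equation (3.4) implies (2.7) in four variables. Lemma 2 gives $X=0$ near $p$ on this side too, a contradiction. ∎

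The set $\mathcal O$ is nonempty. On its boundary $X$ is flat, and hence so is $\mu-\mu_0$. By Lemma 5 and (V2), $\mathcal O$ has no boundary point in $\mathcal D$. Therefore $\mathcal O=\mathcal D$, which proves Theorem 2. ∎

### 3.4 Results for spherical black holes

In the setting of [1], both the sign condition and (V2) can be removed. Let $T_{ab}=0$ and
$$
g=-P_1(r)\,dt^2+\frac{dr^2}{P_2(r)}+r^2d\Omega^2 .
$$
The smooth functions $P_1,P_2$ are positive in the exterior. At $r_H>0$ they both have a simple zero or both have a double zero. Let
$$
X=e^{-i\omega t}\big(a_0Y\,dt+a_1Y\,dr+a_2\,dY+a_3\star dY\big),\qquad \omega\ne0,
$$
where $Y=Y_{\ell m}$ and $\star$ is the Hodge star of the sphere. The functions $a_i(r)$ may be complex. This form contains the axial and polar sectors together.

**Theorem 3.** *Let $(g,X)$ as above solve (3.1) and (3.2). Assume one of the following:*

*(a) $X$ is smooth up to the future horizon;*

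*(b) the $a_i$ are smooth up to $r_H$, as in [1], and $\zeta$ is bounded near $r_H$.*

*If there is a point of the horizon at which $\mu$ is not flat, then $X\equiv0$, the horizon is non-degenerate, and $g$ is Schwarzschild-(anti-)de Sitter.*

*Proof.* Put $dv=dt+dr/\sqrt{P_1P_2}$ and $dx=\sqrt{P_1/P_2}\,dr$. Then
$$
g=-P_1\,dv^2+2\,dv\,dx+r^2d\Omega^2 .
$$
In both cases $\zeta$, and hence $\mu$, is smooth up to $x=0$. Let $j$ be the least integer for which $\partial_x^j\mu$ is not identically zero on $\Sigma$. Then $\mu=x^j\nu$ with $\nu\neq0$ near some open set $O$. We first show that $X$ is flat on $O$.

*Case (a).* On $\Sigma$, $X_v$ is a constant multiple of $Y$, and $F_{vA}dy^A=b_+\partial Y+b_-\bar\partial Y$ with constants $b_\pm$. Here $\partial$ and $\bar\partial$ refer to the complex structure of the sphere. By (3.5),
$$
|b_+|^2|\partial Y|^2+|b_-|^2|\bar\partial Y|^2\le C|Y|^2 .
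$$

- If $\ell=0$, then $F_{vA}=0$ directly.
- If $\ell\ge1$ and $m=0$, evaluating at a simple zero of $Y$ gives $b_\pm=0$.
- If $m\ne0$, the norms of $\partial Y$ and $\bar\partial Y$ are proportional to $|\partial_\theta Y\pm mY/\sin\theta|$. Near the poles $|Y|$ behaves as $\sin^{|m|}\theta$. So $|\partial Y|/|Y|$ is unbounded at one pole and $|\bar\partial Y|/|Y|$ at the other. Again $b_\pm=0$.

Thus $F_{vA}=0$, and (3.5) gives $\mu|X_v|^2=0$. Lemma 4 applies.

*Case (b), simple zero.* Here $e^{-i\omega t}$ equals $e^{-i\omega v}x^{ib}$ times a smooth function, where $b=\omega/2\kappa$. So $X$ is $x^{ib}$ times a field of the form (3.6) with $n=-1$. The induction of Lemma 4 goes through with $z=n+1+ib\neq0$. The coefficients in (3.7) and (3.8) become
$$
2\kappa\big[(n+1)^2+j(n+1)+b^2\big],\qquad 2\kappa\big[(n+1)^2+b^2\big].
$$
Both are positive for every $n\ge-1$, so $X$ is flat on $O$.

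*Case (b), double zero.* The derivation of (2.9) is local on $\Sigma$, so it holds over $O$. There $\tilde u=x^{n+ib}\tilde u_n$ for some real $b$, some integer $n$ and a smooth $\tilde u_n$. The term $\lambda^2e^{2s}\tilde u$ has size $x^{n-2}|\tilde u_n|$, while every other term is bounded by $Cx^{n-1}$. Hence $\tilde u_n=0$ on $O$, and induction gives flatness.

In all cases (3.2) now reduces to $R_{ab}=\Lambda g_{ab}$ on $O$. Suppose that $P_1=Kx^2+O(x^3)$ with $K>0$. The $vx$-component then gives $\Lambda=-K$, while the angular components give $\Lambda=r_H^{-2}$. This is impossible, so the horizon is non-degenerate.

By Section 3.3, $X$ vanishes near a point of the horizon. It is analytic in the angles, so it vanishes on a maximal interval $r_H<r<r_1$. There Birkhoff's theorem gives the Schwarzschild-(anti-)de Sitter metric, and
$$
\mu=U'(0)-h'(0)\Big(\frac{8\Lambda^2}3+\frac{48M^2}{r^6}\Big).
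$$
This function is not identically zero, because $\mu$ is not flat on $O$. So its zeros are simple. If $r_1$ lay inside the exterior, Lemma 5 would make $X$ vanish beyond $r_1$. Hence $X\equiv0$. ∎

## 4 Extra coupled terms and dependence on the effective mass

### 4.1 Non-minimal coupling to the Ricci scalar

Replace $R$ in the vector action by $h_0(\zeta)R$, with $h_0$ smooth. Then $\mu$ acquires the term $-h_0'(\zeta)R$, and $\mu_0$ acquires $-h_0'(0)R$. In (3.2), $G_{ab}$ is replaced by
$$
h_0G_{ab}+(g_{ab}\Box-\nabla_a\nabla_b)h_0 .
$$
By Lemma 1, its contraction with $k^ak^b$ vanishes on $\mathcal H$. The proof of Theorem 2 uses the metric equation only through (3.5), so the theorem still holds. The same argument extends Theorem 1.

A field-dependent cosmological term can be absorbed into the potential, so this covers the "R$\Lambda$GB coupling" of [1]. When $\mathcal S_{\rm other}=0$, the choice $h_0=-1$ covers the opposite sign of the kinetic term.

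### 4.2 Exact solutions with non-synchronized vector hair

Suppose that $X$ solves (3.1) on a given metric, and that
$$
\zeta=0,\qquad F_{ab}\bar F^{ab}=0,\qquad \mathrm{Re}(F_{ac}\bar F_b{}^c+\mu X_a\bar X_b)=0. \tag{4.1}
$$
Then $X$ drops out of (3.2). In each example below the metric is static, $\omega\ne0$ is arbitrary, and $X$ is smooth on the future horizon.

**Vanishing effective mass.** Let $\Lambda=U'(0)=h'(0)=0$. On the Schwarzschild metric, $X=e^{-i\omega v}dv$ has $F=0$, $\zeta=0$ and $\mu\equiv0$. It is therefore a solution, and the hypothesis on $\mu$ in Theorem 3 cannot be omitted.

**Negative effective mass.** Let $\Lambda=-3$ and
$$
g=z^{-2}(-2\,dx^+dx^-+dy^2+dz^2),\qquad k=x^+\partial_+-x^-\partial_- .
$$
The region $x^+>0>x^-$ is the exterior of the massless hyperbolic black hole, with future horizon $x^-=0$. For real $q$, set
$$
X=z^\varsigma(x^+)^{-1-i\omega}dx^+,\qquad \varsigma=\tfrac12+iq .
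$$
Direct calculation gives $\mathcal L_kX=-i\omega X$ and
$$
\nabla^aF_{ab}=\varsigma(\varsigma-1)X_b=-|\varsigma|^2X_b,\qquad F_{ac}\bar F_b{}^c=|\varsigma|^2X_a\bar X_b .
$$
Since $\mathcal G=24$, both (3.1) and (4.1) hold when $U'(0)-24h'(0)=-\frac14-q^2$. This is a solution of the theory of [1].

**Negative effective mass with a compact horizon.** Let $\Lambda=-3$. Add two circle-valued scalars with Lagrangian $-\frac12\sum_I(\nabla\psi_I)^2$, and set $\psi_1=\alpha y$, $\psi_2=\alpha z$. They support the toroidal black hole [21]
$$
g=-\Big(r^2-\frac{\alpha^2}2-\frac Mr\Big)dv^2+2\,dv\,dr+r^2(dy^2+dz^2),\qquad R=-12+\frac{\alpha^2}{r^2},
$$
where we take $M>0$. Choose $h=0$, $h_0=1+b\zeta$ and $U=-12b\zeta$ with $b>0$. Then $\mu=-q^2/r^2$, where $q^2=b\alpha^2$. Give $y$ the period $2\pi/q$. The field
$$
X=e^{i(qy-\omega v)}dv
$$
satisfies $\nabla^aF_{ab}=-(q^2/r^2)X_b$ and $F_{ac}\bar F_b{}^c=(q^2/r^2)X_a\bar X_b$. So (3.1) and (4.1) hold.

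The last two examples satisfy every hypothesis of Theorem 2 except the inequality in (V1). In (3.5), the negative term $\mu|X_v|^2$ exactly cancels the positive transverse flux.

## 5 Conclusions

We have shown that a complex scalar mode on a stationary black hole satisfying (A1)–(A4) is either synchronized or identically zero. The same holds for a vector mode under (V1) and (V2), which are automatic in Einstein-Proca theory. Table 1 compares these results with [1].

**Table 1.** Scope of the no-go theorems.

| | Ref. [1] | This paper |
|---|---|---|
| Metric | static and spherical | static of any shape, or stationary axisymmetric |
| Field | separated, real radial functions | any smooth mode |
| Vector constraint | $\nabla_aX^a=0$ imposed | $\nabla_a(\mu X^a)=0$ derived |
| Non-degenerate horizon | field vanishes on the horizon | field vanishes in the whole exterior |
| Degenerate horizon | Taylor coefficients vanish | field vanishes in the whole exterior |
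| Conditions on $\mu$ (vector) | none stated | (V1) and (V2); in the spherical case, only that $\mu$ is not flat on the whole horizon |

The proofs start from a single horizon, so they apply to each horizon of $\mathcal D$ separately. If two horizons satisfy the hypotheses and have different angular velocities, nonzero hair must have $\omega=m=0$. This applies to black hole pairs, and to an event horizon together with a cosmological horizon.

Some cases remain open. We have not treated degenerate horizons without an $AdS_2$ throat, degenerate horizons on which $\mu$ changes sign, or the non-smooth couplings also considered in [1]. We do not know whether (V2) can be removed when (V1) holds. Nor do we know whether the flux cancellation of Section 4.2 can occur on an asymptotically flat black hole.
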